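\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\di}{{\rm d}}
\newcommand{\W}[1]{{:\!#1\!:}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\begin{document}
\title{Euclidean reconstruction with arbitrary singularities and the sharpness of the Osterwalder--Schrader growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smirnov's Euclidean reconstruction theorem for indefinite metric fields is extended to Sato hyperfunctions, with no restriction on the infrared or ultraviolet singularities. In two space-time dimensions, it is shown that the Laplace transform condition of that theorem cannot be omitted in any of the Gelfand--Shilov classes it covers, even if reflection positivity and clustering are assumed. The same construction gives Schwinger functions that satisfy all the original Osterwalder--Schrader axioms but have no tempered Wightman functions. The factorial growth of the constants in the linear growth condition is proved to be optimal.
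\end{abstract}

\section{Introduction}

Osterwalder and Schrader originally asserted~\cite{OS1} that temperedness, Euclidean invariance, reflection positivity, symmetry, and clustering of the Schwinger functions $s_n$ (axioms E0--E4) imply the Wightman axioms. A lemma in the proof turned out to be false, and two remedies were offered in~\cite{OS2}. One is to postulate that the $s_n$ are Laplace transforms. The other is the linear growth condition
\begin{equation}\label{LG}
|s_n(f)|\le a_n|f|_{ns},\qquad a_n\le A\,(n!)^B .
\end{equation}
Here $|f|_{ns}$ is the Schwartz norm of order $ns$, with $s$ fixed, and $f$ vanishes with all its derivatives at coinciding points.

The first remedy does not need positivity and so applies to theories with an indefinite metric~\cite{JS}. Smirnov~\cite{Sm} carried it over to infrared singular fields defined on the Gelfand--Shilov spaces $S^\beta_\alpha$, $0\le\alpha<1$, $\beta>1$. His axioms for the Wightman functions are membership in $S'^\beta_\alpha$ (W1), relativistic invariance (W2), a spectral condition in terms of strong carrier cones (W3), and locality (W4). By Theorem~5 of~\cite{Sm}, they are equivalent to four conditions on $s_n$: a restriction on growth and singularity (S1), Euclidean invariance (S2), the Laplace transform condition (S3), and symmetry (S4). We consider two questions left by this theorem.

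The first is whether the restriction $\beta>1$ can be lifted. In the limiting case $\alpha=0$, $\beta=1$, which is that of Sato hyperfunctions, the test function space is trivial and the duality arguments of~\cite{Sm} are unavailable, although a Fourier transformation still exists~\cite{Sm2}. The Euclidean theory of Nagamachi and Mugibayashi~\cite{NM} covers hyperfunctions, but assumes positivity and infra-exponential growth. We prove a reconstruction theorem that needs neither. It comes with one estimate that transfers growth conditions from the Euclidean to the Minkowski side, including those of~\cite{Sm}.

The second and harder question is whether S3 is needed at all. Without positivity it is, as the example $s_2=(1+|x_1-x_2|^4)^{-1}$ shows. With positivity, the analytic continuation exists automatically~\cite{Gl,OS2}, and no extra condition is required in the hyperfunction class of~\cite{NM}. Glaser~\cite{Gl} expected that temperedness of the boundary values could not be proved without a further assumption. Zinoviev~\cite{Z} found another assumption that restores the equivalence, and the classes between tempered distributions and hyperfunctions are discussed in~\cite{Sch}; see also the review in~\cite{KQR}, Sec.~9. To our knowledge, no counterexample to the assertion of~\cite{OS1} has been given.

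We construct one in dimension $d=2$. It satisfies the first inequality in~(\ref{LG}) for any prescribed sequence with $\log a_n/(n\log n)\to\infty$. A variant satisfies S1, S2, S4, positivity, and clustering for all $0\le\alpha<1$, $\beta>1$ at once, and violates S3 for all of them. In these examples, a fixed number of local fields creates a pair of sine-Gordon kinks. In real time the kinks fly apart, and the false vacuum between them drives a second, very light field to values far beyond its Euclidean fluctuations.

In Sec.~\ref{s2}, we prove the reconstruction theorem. In Sec.~\ref{s3}, we introduce the sine-Gordon model and estimate its Schwinger functions. Its evolution in real time is studied in Sec.~\ref{s4}. The main result, Theorem~\ref{t2}, is obtained in Sec.~\ref{s5}, and Sec.~\ref{s6} contains concluding remarks. A screening estimate is proved in the Appendix.

\section{Euclidean reconstruction theorem}\label{s2}

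Let $d\ge2$, let $\V_-$ be the open lower light cone, and let $\mathcal T_n=\R^{dn}+i\V_-^n$. We write $\zeta=\xi+i\eta$ for the points of $\mathcal T_n$ and set $\delta(x)=\min_{i\ne j}|x_i-x_j|$, with $\delta=\infty$ for a single point. Lorentz transformations are proper and orthochronous.

\begin{defin}
A \emph{Euclidean sequence} consists of $s_0=1$ and continuous, symmetric, Euclidean invariant functions $s_n$ on $\{x\in\R^{dn}:\delta(x)>0\}$. It is \emph{positive} if the kernel $s(\theta x,x')$ is positive semidefinite on finite configurations in the half-space of positive times, $\theta$ being the time reflection. It is \emph{clustering} if $s_{n+n'}(x,x'+a)\to s_n(x)s_{n'}(x')$ as $|a|\to\infty$.
\end{defin}

Let $S_n(\tau,\mathbf x)$ be the value of $s_{n+1}$ at $x_j-x_{j+1}=(-\tau_j,\mathbf x_j)$, $\tau_j>0$. In place of S3 we use a condition that contains no estimate:
\begin{itemize}
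\item[(L)] $S_n$ has a continuous extension $\mathbf S_n$ to $\{\re\tau_j>0\}\times\R^{(d-1)n}$ that is holomorphic in $\tau$.
\end{itemize}
We denote by $M_n(R,t)$ the supremum of $|\mathbf S_n|$ over $|\tau_j|,|\mathbf x_j|\le R$, $\re\tau_j\ge t$.

\begin{defin}
A \emph{Wightman sequence} consists of $w_0=1$ and Poincar\'e invariant hyperfunctions $w_n$ on $\R^{dn}$ that satisfy locality and the following spectral condition: in the difference variables, $w_{n+1}$ is the boundary value of a function $\mathbf W_n$ holomorphic in $\mathcal T_n$.
\end{defin}

By~\cite{Sm2}, the last condition means that the Fourier transform is carried by $\bar\V_+^n$. We shall use the following form of Bochner's tube theorem, due to Boivin and Dwilewicz~\cite{BD} (see also~\cite{Ka}). If $B\subset\R^k$ is a connected smooth submanifold with convex hull $\hat B$, then every continuous CR function on $\R^k+iB$ has a continuous extension to the tube over $B\cup\operatorname{int}\hat B$, holomorphic over $\operatorname{int}\hat B$. No growth assumption is involved.

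\begin{lemma}\label{l1}
If a Euclidean sequence satisfies {\rm (L)}, there is a unique function $\mathbf W_n$ holomorphic in $\mathcal T_n$ such that
\begin{equation}\label{WS}
\mathbf W_n\big((-i\tau_1,\mathbf x_1),\dots,(-i\tau_n,\mathbf x_n)\big)=\mathbf S_n(\tau,\mathbf x).
\end{equation}
It is Lorentz invariant. For every cone $V'$ compact in $\V_-$ there is a constant $C$, depending only on $n$ and $V'$, such that
\begin{equation}\label{max}
|\mathbf W_n(\zeta)|\le M_n\big(C|\zeta|,\;C^{-1}\min\nolimits_j|\eta_j|\big),\qquad \eta_1,\dots,\eta_n\in V'.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=\{(t_1e,\dots,t_ne): t_j>0,\ e\in\V_-,\ e^2=1\}$. This is a connected submanifold of $\V_-^n$. Its closure contains all points $(0,\dots,\eta_j,\dots,0)$ with $\eta_j\in\V_-$, so $\hat B=\V_-^n$. The tube $\mathcal N=\R^{dn}+iB$ is the Lorentz orbit of the set $\mathcal N_0$ of points occurring in~(\ref{WS}).

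Let $F$ be the function on $\mathcal N_0$ given by the right-hand side of~(\ref{WS}). Continuing the Euclidean invariance analytically in $\tau$, we see that $F$ is invariant under spatial rotations and that, in the sense of distributions,
\[
Y_lF=0,\qquad Y_l=\sum\nolimits_j\big(\zeta_j^0\,\partial/\partial\xi_j^l+\xi_j^l\,\partial/\partial\xi_j^0\big),\quad 1\le l<d.
\]
Only spatial rotations take a point of $\mathcal N_0$ into $\mathcal N_0$. Hence $f(\Lambda\zeta)=F(\zeta)$ defines a continuous Lorentz invariant function on $\mathcal N$.

At a point of $\mathcal N_0$, with $t_j=-\eta_j^0$, the tangential Cauchy--Riemann operators of $\mathcal N$ are spanned by $\partial/\partial\bar\zeta_j^0$ and $Z_l=\sum_jt_j(\partial/\partial\xi_j^l+i\partial/\partial\eta_j^l)$. The boost generators at this point are
\[
X_l=\sum\nolimits_j\big(\xi_j^l\,\partial/\partial\xi_j^0+\xi_j^0\,\partial/\partial\xi_j^l-t_j\,\partial/\partial\eta_j^l\big),
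\]
and $Z_l=iY_l-iX_l$. Thus, under the submersion $(\Lambda,\zeta)\mapsto\Lambda\zeta$, the Cauchy--Riemann operators lift to combinations of $\partial/\partial\bar\zeta^0_j$, $Y_l$, and derivatives in $\Lambda$. All these annihilate $F$, so $f$ is a CR function. It therefore extends to a holomorphic function $\mathbf W_n$ on $\mathcal T_n$. The extension is unique because $\mathcal N_0$ contains a translate of $\R^{dn}$, and uniqueness implies its Lorentz invariance.

Restriction to $\mathcal N$ is thus a continuous bijection from the Fr\'echet space of holomorphic functions on $\mathcal T_n$ onto that of continuous CR functions on $\mathcal N$. Let $K=\{i\eta:\eta_j\in\bar V',\,|\eta_j|=1\}$. By the open mapping theorem, there are a compact set $K'\subset\mathcal N$ and a constant $A$ such that $\sup_K|g|\le A\sup_{K'}|g|$ for all holomorphic $g$. Applying this to the powers of $g$ shows that we can take $A=1$. Now choose
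\[
g(z)=\mathbf W_n(\xi_1+|\eta_1|z_1,\dots,\xi_n+|\eta_n|z_n).
\]
For $z\in K'$, the argument of $\mathbf W_n$ lies in $\mathcal N$. A boost from a fixed compact set takes it to a point of $\mathcal N_0$ of norm at most $C|\zeta|$ with $\re\tau_j\ge|\eta_j|/C$. This proves~(\ref{max}).
\end{proof}

\begin{theorem}\label{t1}
Relation $(\ref{WS})$ is a one-to-one correspondence between Euclidean sequences satisfying {\rm (L)} and Wightman sequences, and the estimate $(\ref{max})$ holds. In particular, for $0<\alpha<1$ and $\beta>1$, the axioms {\rm W1--W4} hold if and only if
\begin{equation}\label{gev}
M_n(R,t)\le C_{n,\kappa}\exp\big(\kappa R^{1/\alpha}+\kappa t^{-1/(\beta-1)}\big)\quad\text{for all }\kappa>0 .
\end{equation}
For $\alpha=0$, the term $\kappa R^{1/\alpha}$ is omitted and the constant may depend on $R$. The $w_n$ are tempered and satisfy the usual spectral condition if and only if each $M_n$ is polynomially bounded in $R$ and $1/t$.
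\end{theorem}

\begin{proof}
Let a Wightman sequence be given. A holomorphic function is determined by its boundary value, so $\mathbf W_n$ is Lorentz invariant. The usual construction of symmetric invariant Schwinger functions~\cite{Jost,BLOT} uses only this fact, the Bargmann--Hall--Wightman theorem, and locality at the Jost points. It therefore applies, and (L) is evident.

Conversely, let $\mathbf W_n$ be given by Lemma~\ref{l1}. Only the locality of its boundary value needs proof. Let $\pi$ be the action of the transposition $x_j\leftrightarrow x_{j+1}$ on the difference variables. It preserves the set $P$ on which $\zeta_j$ is real and space-like and $\eta_i\in\V_-$ for $i\ne j$. A small imaginary boost takes any point of $P$ into $\mathcal T_n$. By the Bargmann--Hall--Wightman theorem, $\mathbf W_n$ and $\mathbf W_n\circ\pi$ are therefore holomorphic near $P$. By the invariance and symmetry of $s_{n+1}$, they coincide near the Euclidean points of $P$. These points meet every component of $P$, so the two functions coincide near $P$.

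For $n=1$ this is locality. For $n>1$, let $\xi$ be real with $\xi_j$ space-like, and let $e\in\V_-$. Use imaginary boosts whose angle is a small multiple of $|\eta|$. They show that both functions are holomorphic in a local wedge at $\xi$ whose cone is a convex neighborhood of $(e,\dots,e,0,e,\dots,e)$, with zero in the $j$th place. The wedge meets $P$, so the functions coincide in it. Its cone meets both $\V_-^n$ and $\pi\V_-^n$, so their boundary values coincide near $\xi$.

By Theorem~4 of~\cite{Sm}, W1 and W3 hold exactly when $\mathbf W_n$ satisfies the bound~(\ref{gev}), with $R=|\zeta|$ and $t=\min|\eta_j|$, for $\eta_j$ in compact subcones of $\V_-$. In the tempered case, the same is true with polynomial bounds~\cite{BLOT}. Ultradistributions are embedded in hyperfunctions compatibly with supports and boundary values~\cite{Ko}. The remaining assertions thus follow from (\ref{WS}) and~(\ref{max}).
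\end{proof}

For positive tempered sequences, (L) holds automatically~\cite{Gl,OS2}. The rest of the paper shows that the bounds on $M_n$ do not.

\section{A two-component sine-Gordon model}\label{s3}

From now on, $d=2$. Let $N\ge8$ be an integer, to be fixed in Lemma~\ref{l5}, and let $m>0$ be small. We set
\[
\gamma^2=\frac{4\pi}N,\qquad \mu=m^{4/5},\qquad
\mathcal M=\begin{pmatrix}2\mu^2&-m\mu\\-m\mu&m^2\end{pmatrix},
\]
so that $m^2/3\le\mathcal M\le1$. Constants $c,C$ never depend on $m$.

Let $O$ be the plane or a bounded open polygonal set. We denote by $\E$ the expectation for the centered Gaussian field $\Phi=(\sigma,\varphi)$ with covariance $C_O=(-\Delta_O+\mathcal M)^{-1}$, where $\Delta_O$ is the Dirichlet Laplacian. Wick ordering is always taken with respect to $G=(1-\Delta)^{-1}$. For a function $0\le z\le1$ with bounded support in $\bar O$, we set
\[
\phi_1=\W{\cos\gamma\sigma},\qquad I=\int z\phi_1\,\di x,\qquad \av{F}_{O,z}=\E(Fe^I)/\E e^I .
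\]

We recall why this is well defined~\cite{F,GP}. For a disc $D$ with center $x$ and radius $r\le1$, let $G_D=(1-\Delta_D)^{-1}$ and $v_r=(G-G_D)(x,x)$. Then $0\le v_r\le(2\pi)^{-1}\log(1/r)+C$. For disjoint discs $D_j\subset O$, we have $C_O\ge\bigoplus_jG_{D_j}\otimes1$. Therefore
\begin{equation}\label{dec}
\Phi=\sum\nolimits_j(\psi_j,\psi_j')+\Phi',
\end{equation}
where $\psi_j$ and $\psi'_j$ have covariance $G_{D_j}$, all of $\psi_j,\psi_j',\Phi'$ are independent, and $\Phi'$ is continuous inside the discs.

Integrating over the $\psi_j$ gives Onsager's inequality
\[
\Big|\E\prod\nolimits_{j=1}^p\W{e^{iq_j\gamma\sigma(x_j)}}\Big|\le C^p\prod\nolimits_j r_j^{-1/N},\qquad -1\le q_j\le1 .
\]
Here $2r_j$ is the minimum of $1$ and the distances from $x_j$ to $\partial O$ and to the other points. The graph of nearest neighbors is a forest apart from double edges. Summing over such graphs gives $\int\prod r_j^{-1/4}\le(Cp)^p$ when each point ranges over a fixed bounded region. By H\"older's inequality,
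\begin{equation}\label{ons}
\int\prod\nolimits_j r_j^{-1/N}\,\di x_1\dots\di x_p\le C^pp^{p/2}.
\end{equation}
The same bound holds if one of the points is fixed at distance of order one from $\partial O$, or if the points range over a segment transversal to $\partial O$. These estimates are uniform under mollification of the field. Hence the expansions in powers of $I$ converge, also with Wick exponentials inserted at distinct points, and relations proved for mollified fields persist in the limit.

In the next lemma, (i) and the upper bound in (ii) are due to Ginibre~\cite{Gi} and to Fr\"ohlich and Park~\cite{FP}. The lower bound is an analogue of the inequality of Regev and Stephens-Davidowitz~\cite{RSD}; see also~\cite{AHPS}.

\begin{lemma}\label{l2}
Let $A,B$ be real centered variables, jointly Gaussian with $\Phi$, and let $\av\cdot=\av\cdot_{O,z}$.
\begin{itemize}
\item[\rm(i)] $\av{\cos A\cos B}\ge\av{\cos A}\av{\cos B}$. When $z$ is increased or further Dirichlet conditions are imposed, $\av{e^{iA}}$ increases and $\av{A^2}$ decreases. In particular, $\av{e^{iA}}\ge\E e^{iA}>0$.
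\item[\rm(ii)] $\exp(\av{A^2}/2)\le\av{e^A}\le\exp(\E A^2/2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take two independent copies of all variables and pass to their half-sums and half-differences, marked by $\pm$. Under the Gaussian measure, these are independent and identically distributed. The weight becomes $\exp(\int\tilde z\cos\gamma\sigma_+\cos\gamma\sigma_-)$ with $\tilde z\ge0$, which is a positive semidefinite kernel. So the expectation $\mathcal B(F,F')$ of $F_+F'_-$ is a positive semidefinite form.

The covariance of $\cos A$ and $\cos B$ equals $2\mathcal B(F,F)$ with $F=\sin A\sin B$, and so is nonnegative. This remains true if terms $\lambda\cos B'$, $\lambda\ge0$, are added to $I$. By differentiation, such terms increase $\av{\cos A}=\av{e^{iA}}$. Their limits include $-\lambda B'^2$ and hence conditioning on $B'=0$, which produces Dirichlet conditions. The statement about $\av{A^2}$ follows by scaling $A$ to zero.

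The inequality $\mathcal B(e^A,1)^2\le\mathcal B(e^A,e^A)$ reads $\av{e^{A/2}}^4\le\av{e^A}$. Iterating it gives the lower bound in (ii). The upper bound holds because $e^I$ is a positive mixture of functions $e^{iB}$ and $|\E e^{A+iB}|=\E e^A\,\E e^{iB}$.
\end{proof}

\begin{lemma}\label{l3}
Let the discs in $(\ref{dec})$ have centers $x_j$ and radius $r\le1$. Under $\av\cdot_{O,z}$, the fields $\psi_j,\psi'_j$ are conditionally independent given $\Phi'$. For real $c$ and $-1\le q\le1$,
\[
\big|\av{\W{e^{iq\gamma\sigma(x_j)}}\mid\Phi'}\big|\le Cr^{-1/N},\qquad
\av{\W{e^{ic\varphi(x_j)}}\mid\Phi'}=e^{c^2v_r/2}e^{icY_j}.
\]
Here $Y_j$ is the second component of $\Phi'(x_j)$, $\E Y_j^2\le C\log(2/mr)$, and $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The interaction is a sum of terms $I_j$ from the discs and a term depending only on $\Phi'$. It does not involve $\psi_j'$. This gives the independence and the second formula.

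For fixed $\Phi'$, the term $I_j$ is an integral of $\W{e^{\pm i\gamma\psi_j}}$ with coefficients of modulus at most one. Expand $e^{I_j}$, apply Onsager's inequality in $D_j$, and use~(\ref{ons}) after scaling to the unit disc. This bounds the Gaussian average of $\W{e^{iq\gamma\psi_j(x_j)}}e^{I_j}$ by
\[
r^{-1/N}\sum\nolimits_p C^{p+1}(p+1)^{(p+1)/2}/p!\,.
\]
The average of $e^{I_j}$ is at least $e^{-C}$ by Jensen's inequality. Finally, the bound on $\E Y_j^2$ follows from $C_O\le(-\Delta+m^2/3)^{-1}$.
\end{proof}

For a positive integer $k$ and $0<b\le1/k$, let $\phi_2=\W{\sin^kb\varphi}$. This means that $\sin^kb\varphi$ is expanded in exponentials $e^{ic\varphi}$, $|c|\le kb$, and each of them is Wick ordered.

\begin{lemma}\label{l4}
Consider the expectation of a product of $n$ fields $\phi_1,\phi_2$ placed at the centers of disjoint discs of radius $r\le1$ in $O$. Its modulus is bounded by the product of a factor $Cr^{-1/N}$ for each $\phi_1$ and a factor $C_kb^k\big(n\log(1/m)\big)^{k/2}r^{-1}$ for each $\phi_2$.
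\end{lemma}

\begin{proof}
By Lemma~\ref{l3}, conditioning on $\Phi'$ replaces $\phi_2(x_j)$ with the average of $\sin^kb(Y_j+i\sqrt{v_r}Z)$ over a standard normal variable $Z$. Since $|\sin w|\le|w|e^{|\operatorname{Im}w|}$, the modulus of this average is at most $C_kb^k(|Y_j|+\sqrt{v_r})^ke^{v_r}$. By Lemma~\ref{l2}(ii), the $L^{nk}$ norm of $Y_j$ is at most $C(nk\log(2/mr))^{1/2}$. It remains to apply H\"older's inequality and $e^{v_r}\le Cr^{-1/2\pi}$.
\end{proof}

By Lemma~\ref{l2}(i), the expectations $\av\cdot_O=\av\cdot_{O,1_O}$ of products of Wick exponentials decrease as $O\uparrow\R^2$. Their limits, denoted by $\av\cdot_\infty$, do not depend on the exhausting sequence and so are Euclidean invariant. They are reflection positive, because $\av\cdot_O$ is for symmetric rectangles by the Markov property.

They also cluster. Let $B_a$ be the translate of $B$ by $a$. Comparison with the set $O\cup(O+a)$, followed by $O\uparrow\R^2$, gives
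\[
\limsup\nolimits_{|a|\to\infty}\av{e^{i(A\pm B_a)}}_\infty\le\av{e^{iA}}_\infty\av{e^{iB}}_\infty .
\]
By Lemma~\ref{l2}(i), the half-sum of the two expectations on the left is at least the right-hand side. Hence both converge to it. The argument applies equally to products of Wick exponentials.

We also need to know that $\sigma$ remains screened as $m\to0$.

\begin{lemma}\label{l5}
If $N$ is sufficiently large, the time zero field satisfies $\av{\sigma(f)^2}_\infty\le C\|f\|_{L^2(\R)}^2$ with $C$ independent of $m$.
\end{lemma}

The proof is given in the Appendix. We fix such an $N$, and constants may now depend on it.

\section{Evolution in real time}\label{s4}

Let $H_0$ be the free Hamiltonian with mass matrix $\mathcal M$ on $(-L,L)$ with Dirichlet conditions, and let $V(\sigma)=-\int_{-L}^L\phi_1\,\di x$ at time zero. By~(\ref{ons}), $e^{t|V|}$ is integrable for all $t$. The standard theory of hypercontractive semigroups (\cite{Si}, Chapter~V) then gives the following facts. The operator $H_0+V$ is essentially self-adjoint on $D(H_0)\cap D(V)$. It has a unique positive ground state $\Omega$, which belongs to all $L^p$, $p<\infty$, and its semigroup is given by the Feynman--Kac formula. As $V\Omega\in L^2$, we also have $\Omega\in D(H_0)$.

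Let $H$ be this Hamiltonian, normalized by $H\Omega=0$. Its ground state expectations are the limits of $\av\cdot_O$ as rectangles $O$ increase to the strip $\R\times(-L,L)$. They satisfy the estimates of Sec.~\ref{s3}; for Lemma~\ref{l5}, this follows from Lemma~\ref{l2}(i). All bounds below are uniform in large $L$.

For a field $\phi$ at a spatial point $x$ and $0<t\le1$, we define $[\phi(x)]_t=e^{-tH}\phi(x)e^{-tH}$ by the Feynman--Kac formula. We omit $x$ when $x=0$. The disc of radius $t$ around the insertion lies between the times $\pm t$, so Lemma~\ref{l3} gives
\begin{equation}\label{op}
\|[\phi_1(x)]_t\|\le Ct^{-1/N},\qquad \|[\W{e^{ic\varphi(x)}}]_t\|\le e^{c^2v_t/2}.
\end{equation}

Let $\phi$ be a real linear combination of $\phi_1$ and $\phi_2$. Its Schwinger functions in the strip are
\begin{equation}\label{SL}
\big(\Omega,[\phi(x_1)]_t\,e^{-(\tau_1-2t)H}[\phi(x_2)]_t\cdots e^{-(\tau_n-2t)H}[\phi(x_{n+1})]_t\,\Omega\big),
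\end{equation}
with $t$ small. By~(\ref{op}), they are holomorphic for $\re\tau_j>0$ and locally bounded, uniformly in $L$ and the $x_j$. By Vitali's theorem, they converge as $L\to\infty$ to the continuation $\mathbf S_n$ of the infinite volume function. The same bounds make the latter locally Lipschitz in the time coordinates when these are distinct. Using two generic directions as time, we see that it is continuous at noncoinciding points. Thus $\phi$ defines a positive clustering Euclidean sequence.

We now choose a classical trajectory. Let $T=1/m$ and $\epsilon=m^2$. Let $h\ge0$ be smooth and supported in $[-1,1]$, with $\int h=1$, and set $h_\rho(x)=\rho^{-1}h(x/\rho)$ and $g=N\gamma h_\epsilon$. Define $u=(u_1,u_2)$ for $0\le t\le T$ by
\[
u_1(t,x)=\frac12\int_{x-t}^{x+t}g,\qquad (\Box+m^2)u_2=m\mu u_1,\quad u_2=\dot u_2=0\ \text{ at }t=0 .
\]
Then $\Box u_1=0$. Since $N\gamma^2=4\pi$, we have $u_1=2\pi/\gamma$ for $|x|\le t-\epsilon$, while $u=0$ for $|x|\ge t+\epsilon$. The retarded Green's function $\frac12J_0(m\sqrt{t^2-x^2})$ lies between $3/8$ and $1/2$ for $|x|\le t\le T$. Hence $0\le u_2\le C\mu/m$ and $u_2(T,0)\ge c\mu/m$. We set
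\[
b=\frac{\pi}{2u_2(T,0)},\qquad\text{so that}\quad c\,m^{1/5}\le b\le C\,m^{1/5}.
\]
Let $\Pi$ be the canonical momentum, and let
\[
U_t=\exp i\big(\Phi(\dot u(t))-\Pi(u(t))\big),\qquad \Xi=U_T\Omega .
\]
In the rest of this section, $o(1)$ refers to $m\to0$ with $k$ fixed. The next lemma uses Hepp's coherent state method~\cite{He}, applied to the interacting vacuum.

\begin{lemma}\label{l6}
There is a real $\vartheta$ such that $\|e^{-iTH}U_0\Omega-e^{i\vartheta}\Xi\|=o(1)$. Moreover, $(\Xi,H\Xi)\le C/\epsilon$.
\end{lemma}

\begin{proof}
The operator $U_t$ shifts $\Phi$ by $u$ and $\Pi$ by $\dot u$. These functions are smooth and compactly supported in $(-L,L)$. So $U_t$ preserves $D(H_0)$ and $\bigcap_{p<\infty}L^p$, and $U_t\Omega$ is a differentiable curve in $D(H)$. The canonical commutation relations give
\[
U_t^*(H-i\partial_t)U_t\Omega=\big(\Phi((\Box+\mathcal M)u)+V(\sigma+u_1)-V(\sigma)+e(t)\big)\Omega
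\]
with a real number $e(t)$.

By the choice of $u$, the first term is $\sigma(J)$ with $J=2\mu^2u_1-m\mu u_2$. Since $|J|\le C\mu^2$, Lemma~\ref{l5} gives $\|\sigma(J)\Omega\|\le C\mu^2T^{1/2}$.

By periodicity, $V(\sigma+u_1)-V(\sigma)$ is an integral of $\W{e^{\pm i\gamma\sigma}}$, with bounded coefficients, over the set $\big||x|-t\big|\le\epsilon$. By Lemma~\ref{l3}, the two-point functions of these exponentials are at most $C(1+|x-y|^{-2/N})$. So this term applied to $\Omega$ has norm at most $C\epsilon^{1-1/N}$.

Absorbing $e(t)$ in a phase and using Duhamel's formula, we bound the norm in the statement by
\[
C\mu^2T^{3/2}+CT\epsilon^{1-1/N}\le Cm^{1/10}.
\]

Finally, $\Phi$ and $\Pi$ have zero expectation in $\Omega$. Therefore $(\Xi,H\Xi)$ differs by $o(1)$ from the classical energy $\frac12\int(|\dot u|^2+|\partial_xu|^2+u\cdot\mathcal Mu)$. The derivatives of $u_1$ contribute at most $C/\epsilon$. The remaining terms contribute at most $C\mu^2T$, by the energy inequality for $u_2$.
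\end{proof}

\begin{lemma}\label{l7}
Let $t_0=\epsilon^3$. Then $\|[\phi_2]_{t_0}\Xi-\Xi\|=o(1)$.
\end{lemma}

\begin{proof}
Let $|c|\le kb$, and let $X$ be the bounded time zero operator $\W{e^{ic\varphi(h_\rho)}}$, $\rho\le1$. We have $\|[X]_t\|\le Ct^{-1/4}$ uniformly in $\rho$. For $\rho\le t/2$ this follows as in~(\ref{op}), and for $\rho>t/2$ from $\|X\|\le C\rho^{-1/4\pi}$. By Lemma~\ref{l6},
\[
\Big|\frac{\di}{\di t}(\Xi,[X]_t\Xi)\Big|\le2\|He^{-tH/2}\Xi\|\,\|[X]_{t/2}\|\le C\epsilon^{-1/2}t^{-3/4}.
\]
Hence $(\Xi,[X]_{t_0}\Xi)=(\Xi,X\Xi)+O(\epsilon^{1/4})$. Letting $\rho\to0$, we obtain for $B_c=[\W{e^{ic\varphi}}]_{t_0}$ the relation
\[
(\Xi,B_c\Xi)=e^{icu_2(T,0)}\av{\W{e^{ic\varphi(0)}}}+o(1).
\]
Since $c^2\log(1/m)\to0$, Lemmas~\ref{l2} and~\ref{l3} show that the last expectation is $1+o(1)$, and (\ref{op}) gives $\|B_c\|\le1+o(1)$. As $\Xi$ is a unit vector, it follows that $\|B_c\Xi-e^{icu_2(T,0)}\Xi\|=o(1)$. It remains to sum over the exponentials in $\phi_2$ and to use $\sin bu_2(T,0)=1$.
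\end{proof}

\begin{lemma}\label{l8}
Let $n_0=2N+1$, let $p\ge1$, and let $0\le\omega_n\to\infty$. For every sufficiently small $\eta>0$, there is a positive clustering Euclidean sequence such that
\begin{equation}\label{small}
|s_n(x)|\le\big[\eta^p\,n^{\omega_n}(1+1/\delta(x))\big]^n\quad\text{for all }n,
\end{equation}
while $S_{n_0}(\cdot,0)$ extends holomorphically to $\re\tau_j>0$ and
\begin{equation}\label{large}
|\mathbf S_{n_0}(\tau,0)|\ge\eta^{-p}\quad\text{for some $\tau$ with }|\tau_j|\le2,\ \re\tau_j\ge\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $k>40N$ and $\phi=\phi_1+b^{-k/2}\phi_2$. For small $m$, the factor assigned by Lemma~\ref{l4} to $b^{-k/2}\phi_2$ is at most $b^{k/4}n^{k/2}r^{-1}$. Only finitely many $n$ have $\omega_n<k/2$, so $b^{k/4}n^{k/2}\le n^{\omega_n}$ for all $n$ when $m$ is small. The Schwinger functions of $\phi$ are then bounded by $[Cn^{\omega_n}(1+1/\delta)]^n$.

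Let $\Psi=[\phi_1]_\epsilon^N\Omega$. By~(\ref{op}), $\|\Psi\|\le C/\epsilon$. With $y_j=((2j-1)\epsilon,0)$, we have
\[
(U_0\Omega,\Psi)=\Av{e^{-i\sigma(g)}\prod_{j=1}^N\phi_1(y_j)}\ge2^{-N}\,\E\Big(e^{-i\sigma(g)}\prod_{j=1}^N\W{e^{i\gamma\sigma(y_j)}}\Big).
\]
Here we have expanded the cosines, kept one term, and used Lemma~\ref{l2}(i). The total charge on the right is zero because $\int g=N\gamma$. We therefore get a lower bound by replacing the covariance of $\sigma$ with the larger one $(-\Delta)^{-1}$. By scaling, the result is $c\,\epsilon^{-N\gamma^2/4\pi}$. Thus $(U_0\Omega,\Psi)\ge c/\epsilon$.

Let $\Psi'=[\phi]_\epsilon^N\Omega$. Each term of $\Psi'-\Psi$ contains $b^{-k/2}\phi_2$, and its squared norm is a $2N$-point function to which Lemma~\ref{l4} applies with $r=\epsilon$. Hence $\|\Psi'-\Psi\|\le C_kb^{k/4}\epsilon^{-N}=o(1)$. Further, Lemma~\ref{l7} and (\ref{op}) give $b^{k/2}[\phi]_{t_0}\Xi=\Xi+o(1)$. Together with Lemma~\ref{l6}, these estimates yield
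\[
\|[\phi]_{t_0}e^{-iTH}\Psi'\|\ge\big|([\phi]_{t_0}\Xi,e^{-iTH}\Psi')\big|\ge b^{-k/2}\,\frac{c-o(1)}\epsilon\ge b^{-k/2}.
\]
The square of the left-hand side is the function~(\ref{SL}) with $n=n_0$, $x_j=0$, and
\[
\tau=(2\epsilon,\dots,2\epsilon,\ \epsilon+t_0-iT,\ 2t_0,\ \epsilon+t_0+iT,\ 2\epsilon,\dots,2\epsilon).
\]
Letting $L\to\infty$, we get $\mathbf S_{n_0}(\tau,0)\ge b^{-k}$.

Now put $\eta=m^7$ and pass to the field $\eta^{p+1}\phi(x/m)$. It satisfies~(\ref{small}) for small $m$. The point $\tau$ is replaced with $m\tau$, whose components have modulus at most $2$ and real part at least $\eta$. The value there is at least $\eta^{(p+1)(n_0+1)}b^{-k}$. This exceeds $\eta^{-p}$ for small $m$ if $k$ was chosen large enough.
\end{proof}

\section{Positive theories without the Laplace transform property}\label{s5}

The number $n_0$ in Lemma~\ref{l8} does not depend on $p$. This allows us to combine the models into a single one.

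\begin{theorem}\label{t2}
Let $d=2$.
\begin{itemize}
\item[\rm(a)] For every sequence $0\le\omega_n\to\infty$, there is a positive clustering Euclidean sequence with
\begin{equation}\label{a}
|s_n(x)|\le n^{n\omega_n}(1+1/\delta(x))^n
\end{equation}
that is not the sequence of Schwinger functions of any tempered Wightman theory.
\item[\rm(b)] There is a positive clustering Euclidean sequence with
\begin{equation}\label{b}
|s_n(x)|\le C_{n,\kappa}\exp\big(\delta(x)^{-\kappa}\big)\quad\text{for all }\kappa>0
\end{equation}
that does not correspond to Wightman functions satisfying {\rm W1--W4} for any $0\le\alpha<1$, $\beta>1$.
\end{itemize}
\end{theorem}

\begin{proof}
Replacing $\omega_n$ with $\inf_{n'\ge n}\omega_{n'}$, we can assume that it is nondecreasing. In case (b), take $\omega_n=n$. For $p=1,2,\dots$, apply Lemma~\ref{l8} with some $\eta_p\le1/2$. Let $s^{(p)}_n$ be the $K_p$th power of the resulting function $s_n$, where $K_p=1$ in case (a) and $K_p=\lceil\eta_p^{-\sqrt p}\rceil$ in case (b). It describes the product of $K_p$ independent copies of the field. For $\lambda\in[0,1]^{\mathbb N}$, we set
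\[
s_n^\lambda(x)=\sum_{f:\{1,\dots,n\}\to\mathbb N}\ \prod_p\lambda_p^{|f^{-1}(p)|}\,s^{(p)}\big((x_j)_{j\in f^{-1}(p)}\big),
\]
which describes a sum of independent fields with coefficients $\lambda_p$.

Let $y=n^{\omega_n}(1+1/\delta(x))$. By~(\ref{small}), the series is dominated by
\[
\Big(\sum\nolimits_p(\eta_p^p\,y)^{K_p}\Big)^n .
\]
In case (a), this gives~(\ref{a}). In case (b), a term with $\eta_p^py\le1/2$ is at most $2^{-K_p}$. For any other term, $K_p\le2(2y)^{1/\sqrt p}$, so the term is at most $2^{-K_p}\exp(2(2y)^{1/\sqrt p}\log y)$. Each single term is a power of $y$, and $\sum2^{-K_p}<\infty$. Hence the sum over $p$ is at most $C_\kappa\exp(y^\kappa)$ for every $\kappa>0$, which gives~(\ref{b}).

Thus $s^\lambda$ is a Euclidean sequence and depends continuously on $\lambda$ in the product topology. It is positive, because products, sums, and limits of positive semidefinite kernels are positive semidefinite. It is clustering by dominated convergence.

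Write $t=\min_i\re\tau_i$. Let $F_j$ be the set of those $\lambda$ for which $S^\lambda_{n_0}(\cdot,0)$ has a holomorphic extension to $\{|\tau_i|<3,\ \re\tau_i>0\}$ bounded by $jt^{-j}$ in case (a), or by $j\exp(t^{-j})$ in case (b). By Montel's theorem, $F_j$ is closed.

Suppose that $F_j$ has an interior point. Then for every large $p$ it contains a segment on which $\lambda_p$ runs over $[0,1]$ and the other coordinates are fixed. On this segment, $S^\lambda_{n_0}$ is a polynomial in $\lambda_p$ of degree $n_0+1$ with leading coefficient $S^{(p)}_{n_0}$. By Lagrange interpolation, $\mathbf S^{(p)}_{n_0}(\cdot,0)$ obeys the bound defining $F_j$, up to a factor $C$ depending only on $n_0$. Then (\ref{large}) gives
\[
\eta_p^{-p}\le Cj\,\eta_p^{-j}\ \text{ in case (a)},\qquad 2^{K_p}\le Cj\exp(\eta_p^{-j})\ \text{ in case (b)}.
\]
Both are false for large $p$. So every $F_j$ is nowhere dense, and by Baire's theorem some $\lambda$ belongs to none of them. By Theorem~\ref{t1}, this $s^\lambda$ has the required properties.
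\end{proof}

By Taylor's formula, (\ref{a}) implies $|s_n(f)|\le(Cn)^{Cn}n^{n\omega_n}|f|_{ns}$ with a fixed $s$, for $f$ as in~(\ref{LG}). The sequence in (a) therefore satisfies E0--E4. If $a_n>0$ and $\log a_n/(n\log n)\to\infty$, we can choose $\omega_n$ and multiply the field by a constant so that $|s_n(f)|\le a_n|f|_{ns}$. If instead $\log a_n/(n\log n)$ is bounded above, then (\ref{LG}) holds and the Wightman functions are tempered by~\cite{OS2}.

The bound~(\ref{b}) implies S1 for all $0\le\alpha<1$ and $\beta>1$; see~\cite{Sm}, Sec.~5. By Theorem~5 of~\cite{Sm}, the sequence in (b) must violate S3 for all these values.

\section{Conclusion}\label{s6}

Theorem~\ref{t1} shows that the equivalence of the Euclidean and Minkowski descriptions needs neither positivity nor growth conditions, once analyticity in the time variables is given. Theorem~\ref{t2} shows that positivity does not supply bounds near the boundary, in the tempered class or in any of the classes with $\beta>1$. This confirms Glaser's expectation in two dimensions. It also shows that the hyperfunctions in the equivalence theorem of~\cite{NM} cannot be replaced by ultradistributions of Gevrey type.

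Theorem~\ref{t1} holds for all $d\ge2$, but we have proved Theorem~\ref{t2} only for $d=2$. The construction needs an interacting model and exponentials of the field with power singularities, and we do not know whether similar examples exist for $d\ge3$. We also do not know whether temperedness can fail already for the four-point function.

\section*{Appendix. Proof of Lemma~\ref{l5}}

Screening in the continuum sine-Gordon model was proved by Yang~\cite{Y} at high temperature and by Bauerschmidt and Webb~\cite{BW} at the free fermion point. We need a weaker statement for a different covariance. We derive it from a Peierls argument and the lower bound in Lemma~\ref{l2}(ii). Here $o(1)$ refers to $N\to\infty$, uniformly in $m$.

Let $\Lambda$ be a large square and $\av\cdot=\av\cdot_{\R^2,1_\Lambda}$. We write $\sigma=\psi+\chi$ with independent Gaussian terms, where $\psi$ has covariance $G$. The spectral density $\hat C_\chi$ of $\chi$ is bounded for fixed $m$ and satisfies
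\begin{equation}\label{chi}
0\le\hat C_\chi(p)\le p^{-2}(1+p^2)^{-1}.
\end{equation}

\emph{Step 1: the field $\gamma\chi$ stays near $2\pi\mathbb Z$.} Gaussian integration by parts in $\psi$ gives
\[
\frac{\di}{\di q}\av{\W{e^{iq\gamma\psi(x)}}\mid\chi}=-i\gamma^2\int_\Lambda G(x-y)\av{\W{e^{iq\gamma\psi(x)}}\,\W{\sin\gamma\sigma(y)}\mid\chi}\,\di y .
\]
The disc fields in~(\ref{dec}) can be split off from $\psi$. So Lemma~\ref{l3} bounds the last expectation by $C(1+|x-y|^{-2/N})$, uniformly in $\chi$. Integrating over $0\le q\le1$, we get
\begin{equation}\label{cond}
\av{\phi_1(x)\mid\chi}=\cos\gamma\chi(x)+O(\gamma^2).
\end{equation}

Let $\varkappa$ be the increasing limit of $\av{\phi_1(x)}_{\R^2,1_\Lambda/2}$ as $\Lambda\uparrow\R^2$; it does not depend on $x$. By monotonicity in $z$ and Jensen's inequality in $\psi$,
\[
\frac{\varkappa|\Lambda|}2\ge\log\E\exp\frac12\int_\Lambda\phi_1\ge\frac{|\Lambda|}2+\log\E\exp\Big(-\frac{\gamma^2}4\int_\Lambda\chi^2\Big).
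\]
Dividing by $|\Lambda|/2$ and using Szeg\H{o}'s formula for the Gaussian determinant and~(\ref{chi}), we find
\[
\varkappa\ge1-\int\log\Big(1+\frac{\gamma^2}2\hat C_\chi\Big)\frac{\di^2p}{4\pi^2}=1-o(1).
\]
For a bounded set $X\subset\Lambda$, monotonicity also gives
\[
\log\Av{\exp\Big(-\frac12\int_X\phi_1\Big)}=-\int_0^{1/2}\!\di s\int_X\av{\phi_1}_{\R^2,1_\Lambda-s1_X}\le-\frac12\int_X\av{\phi_1}_{\R^2,1_\Lambda/2}.
\]
Applying Jensen's inequality conditionally on $\chi$ and using~(\ref{cond}), we conclude that
\begin{equation}\label{pin}
\limsup_{\Lambda\uparrow\R^2}\Av{\exp\frac12\int_X(1-\cos\gamma\chi)}\le e^{o(1)|X|}.
\end{equation}

\emph{Step 2: integer heights.} Divide the plane into squares $Q$ of side $\ell$, where $\ell$ is an absolute constant chosen below. Let $\chi_Q$ be the mean of $\chi$ over $Q$. By Lemma~\ref{l2}, the joint law of the $\chi_Q$ converges as $\Lambda\uparrow\R^2$, together with its exponential moments. Expectations of functions of the $\chi_Q$ now refer to this limit. We have
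\[
\frac{\ell^2}8(1-\cos\gamma\chi_Q)\le\frac14\int_Q(1-\cos\gamma\chi)+\frac{\gamma^2}8\int_Q(\chi-\chi_Q)^2 .
\]

Let $X$ consist of $j$ squares. By (\ref{chi}) and the Poincar\'e inequality, the Gaussian covariance of $\sum_{Q\subset X}1_Q(\chi-\chi_Q)$ has norm at most $C_\ell$ and trace at most $C_\ell j$. The upper bound in Lemma~\ref{l2}(ii) extends to exponentials of nonnegative quadratic forms, since these are Gaussian averages of functions $e^A$. So the expectation of $\exp\frac{\gamma^2}4\sum_{Q\subset X}\int_Q(\chi-\chi_Q)^2$ is at most $e^{o(1)j}$, uniformly in $\Lambda$. With (\ref{pin}) and the Schwarz inequality, this gives
\begin{equation}\label{c1}
\Av{\exp\frac{\ell^2}8\sum\nolimits_{Q\subset X}(1-\cos\gamma\chi_Q)}\le e^{o(1)j}.
\end{equation}

For the common side $e$ of two squares $Q,Q'$, write $\nabla_e\chi=\chi_Q-\chi_{Q'}$. Let $E$ be a finite set of sides, and set $K=\ell^2/64$. Since $\hat C_\chi\le p^{-2}$, every sum $\sum_E\pm\nabla_e\chi$ has Gaussian variance at most $C|E|$. Lemma~\ref{l2}(ii) therefore gives
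\begin{equation}\label{c2}
\Av{\exp2K\gamma\sum\nolimits_E|\nabla_e\chi|}\le2^{|E|}e^{o(1)|E|}.
\end{equation}
Let $\nu_Q$ be the integer nearest to $\gamma\chi_Q/2\pi$. Treating separately the cases $\gamma|\nabla_e\chi|\ge\pi$ and $\gamma|\nabla_e\chi|<\pi$, we see that
\[
|\nabla_e\nu|\le\gamma|\nabla_e\chi|+(1-\cos\gamma\chi_Q)+(1-\cos\gamma\chi_{Q'}).
\]
Each square has four sides. So (\ref{c1}), (\ref{c2}), and the Schwarz inequality imply, for $N$ large in terms of $\ell$,
\begin{equation}\label{pei}
\Av{\exp K\sum\nolimits_E|\nabla_e\nu|}\le e^{|E|}\quad\text{for all finite }E.
\end{equation}

\emph{Step 3: contours.} A contour is a connected component of the union of the closed sides with $\nabla_e\nu\ne0$. At most $C^j$ connected sets of $j$ sides contain a given side or surround a given square. If $K$ is large, (\ref{pei}) shows that almost surely all contours are finite and each square is surrounded by finitely many of them.

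All sides with $\nabla_e\nu\neq0$ at a given corner belong to one contour. Hence the restriction of $\nabla\nu$ to a contour $\Gamma$ is the gradient of a function $\nu^\Gamma$ vanishing outside $\Gamma$, and $\nu-\sum_\Gamma\nu^\Gamma$ is constant.

Let $R$ be a horizontal row of $j$ adjacent squares. Summation along the columns gives $\sum_{Q\subset R}|\nu^\Gamma_Q|\le\sum_{e\in\Gamma}|\nabla_e\nu|$. Let $Y_R$ be the sum of $|\nabla_e\nu|$ over all contours that surround a square of $R$. We sum over the possible unions $E$ of these contours and use $|\nabla_e\nu|\ge1$ on $E$ together with~(\ref{pei}). This gives
\[
\av{e^{2Y_R}}\le\sum\nolimits_Ee^{-(K-3)|E|}\le\exp\Big(j\sum\nolimits_{i\ge1}C^ie^{-(K-3)i}\Big)\le e^j
\]
for $K$ large. This fixes $\ell$, and then $N$.

For a second row $R'$ of the same length,
\[
A=\frac\gamma{2\pi}\Big(\sum_{Q\subset R}\chi_Q-\sum_{Q\subset R'}\chi_Q\Big)\le j+Y_R+Y_{R'} .
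\]
Thus $\av{e^A}\le e^{2j}$, and the lower bound in Lemma~\ref{l2}(ii) gives $\av{A^2}\le4j$. The same lemma gives $\av{\psi(f)^2}\le\|f\|_{L^2(\R^2)}^2$. Imposing Dirichlet conditions on $\partial\Lambda$ decreases variances, so
\begin{equation}\label{row}
\av{\sigma(1_R-1_{R'})^2}_\infty\le Cj .
\end{equation}

\emph{Step 4: the spectral measure.} The two-point function of $\sigma$ in $\av\cdot_\infty$ is Euclidean invariant, reflection positive, and bounded as a form by $(-\Delta+m^2/3)^{-1}$. It therefore has a K\"all\'en--Lehmann representation (\cite{GJ}, Sec.~6.2)
\[
\mathcal G(|x|)=\frac1{2\pi}\int_0^\infty K_0(s|x|)\,\di\varrho(s),\qquad\int\di\varrho\le1 .
\]
The function $\mathcal G$ is nonnegative and decreases to zero. Moving $R'$ to infinity in~(\ref{row}), and then letting $j\to\infty$, gives $\int_\ell^\infty\mathcal G(r)\,\di r\le C$. Hence $\int_{s\le1}s^{-1}\di\varrho\le C$, and so
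\[
\int_0^\infty\mathcal G(r)\,\di r=\frac14\int s^{-1}\di\varrho(s)\le C .
\]
Young's inequality on the time zero line completes the proof. \qed

\end{document}
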